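\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Short Analysis of the Naive Algorithm\\ for Feedback Vertex Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The feedback vertex set problem asks whether an $n$-vertex graph has $k$ or fewer vertices that meet all its cycles. Cao showed that branching on an undecided vertex of largest degree solves it in $O(8^k\cdot n^2)$ time. We give a short, self-contained proof of this theorem. Earlier proofs call a matroid parity algorithm when the degrees drop to three. Ours keeps branching, and counts the branches.
\end{abstract}

\section{Introduction}

We consider a simple undirected graph $G$ with $n$ vertices and $m$ edges, and an integer $k\ge 0$. A \emph{feedback vertex set} of $G$ is a set of vertices whose deletion leaves a forest. The task is to find one of size at most $k$, which we call a \emph{solution}, or to report that there is none.

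The \emph{greedy algorithm} of Cao~\cite{cao} decides the vertices one at a time. After some preprocessing, it takes an undecided vertex of largest degree and tries both possibilities: the vertex is deleted, or it is kept for good. Cao's main theorem says that this scheme can be implemented in $O(8^k\cdot n^2)$ time. We prove it with a little to spare.

\begin{theorem}\label{thm:main}
The greedy algorithm has an implementation that runs in $O\big((125/16)^k\cdot(n+m)\big)$ time, and hence in $O(8^k\cdot n^2)$ time.
\end{theorem}

Cao bounds the number of kept vertices by following each cascade of degree-one deletions and charging it to a vertex of the solution. This gives the base $16$. To reach the base $8$, he stops branching when all undecided vertices have degree at most three, and calls a polynomial-time algorithm of Cao, Chen, and Liu~\cite{ccl} that rests on matroid parity; see also \cite{kp,ukg}. The simplest later analysis that we know is due to Iwata and Kobayashi~\cite{ik}. It achieves the better base $4$, which they refine by computer to $3.460$. It works on multigraphs, uses six reduction rules, one of which is the same matroid routine, and verifies a measure in five cases.

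Our gain is in the proof, not in the constant. We use one preprocessing rule, and neither a charging scheme nor a separate algorithm for small degrees. The proof consists of two counts with the cyclomatic number. First, on the way to a solution, at most $2k$ vertices of degree four or more are kept. This bound and the weights $1/d$ behind it are Cao's, but we obtain it by one summation by parts. Second, once the degrees are at most three, the search has at most $5^\ell$ leaves, where $\ell$ is the number of deletions still allowed. This count replaces matroid parity, and we have not seen it elsewhere.

Several ingredients are borrowed. Comparing degree sums with the cyclomatic number is familiar from the $2$-approximation algorithms for the problem~\cite{bbf,cghw}. Our first stopping test is a variant of the degree-based pruning of Imanishi and Iwata, described in~\cite{ik}, and inequality~\eqref{eq:tail} below is a relative of the pruning lemma of~\cite{ik}. The sets that we count are, in a connected cubic graph, the nonseparating independent sets of Speckenmeyer~\cite{speck} and of Ueno, Kajitani, and Gotoh~\cite{ukg}. The count is in the spirit of the randomized algorithm of Becker, Bar-Yehuda, and Geiger~\cite{bbg}, which also profits from the freedom to delete a solution in any order.

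\section{The algorithm}\label{sec:algorithm}

The \emph{cyclomatic number} of a graph is the number of its edges, minus the number of its vertices, plus the number of its components. It is nonnegative, and it is zero exactly for forests. Removing a bridge or an isolated vertex does not change it, so two graphs with the same cycles have the same cyclomatic number.

For $X\subseteq V(G)$, let $G_X$ be the union of all cycles of $G-X$. In other words, $G_X$ is obtained from $G-X$ by removing the bridges and then the isolated vertices. This is our only preprocessing. Let $c(X)$ be the common cyclomatic number of $G-X$ and $G_X$, and let $d_X(v)$ be the degree of $v$ in $G_X$. We write $X+v$ for $X\cup\{v\}$.

The algorithm is given in Figure~\ref{fig:alg}. Its arguments are the disjoint sets $X$ of deleted vertices and $F$ of kept vertices, both initially empty. The graph $G$ and the number $k$ stay fixed. We call the vertex $v$ of step~2 the \emph{pivot}, and $d$ its degree; ties are broken by any fixed rule. A pivot exists and $d\ge 2$, because after step~0 the graph $G-X$ has a cycle and $G[F]$ has none.

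\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.92\textwidth}
\small
\textbf{Algorithm greedy-fvs}$(X,F)$
\begin{tabbing}
AAA\=\kill
0.\> \textbf{if} $G[F]$ has a cycle \textbf{then return} \textsc{no};\\
  \> \textbf{if} $G-X$ is a forest \textbf{then return} $X$;\\
1.\> compute $G_X$;\\
2.\> choose $v\in V(G_X)\setminus F$ maximizing $d=d_X(v)$;\\
3.\> \textbf{if} $c(X)>(k-|X|)(d-1)$ \textbf{then return} \textsc{no};\\
4.\> \textbf{if} $d\ge 4$ and $|F|>2k$ \textbf{then return} \textsc{no};\\
5.\> \textbf{if} \textbf{greedy-fvs}$(X+v,F)$ returns a set \textbf{then return} that set;\\
6.\> \textbf{return} \textbf{greedy-fvs}$(X,F+v)$.
\end{tabbing}
\end{minipage}}
\caption{The greedy algorithm, with two stopping tests.}
\label{fig:alg}
\end{figure}

The branching rule is Cao's, while the details of the implementation differ from his. Step~1 subsumes his removal of vertices of degree less than two. Step~0 makes his forced deletions unnecessary, and steps~3 and~4 take the place of his depth limit.

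If $X\subseteq X'$, then every cycle of $G-X'$ is a cycle of $G-X$, so $G_{X'}$ is a subgraph of $G_X$. Thus degrees never increase during the recursion, and neither does the degree of the pivot. We need two more elementary facts.

\begin{proposition}\label{prop:facts}
Let $X\subseteq V(G)$.
\begin{enumerate}
\item[(i)] We have $\sum_{v\in V(G_X)}(d_X(v)-2)\le 2c(X)$, and no term of the sum is negative.
\item[(ii)] If $v\in V(G_X)$, then $c(X)-c(X+v)\le d_X(v)-1$, with equality when $d_X(v)\le 3$. If $v\notin V(G_X)$, then $c(X+v)=c(X)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Every vertex of $G_X$ is on a cycle, and the sum equals $2|E(G_X)|-2|V(G_X)|$.

(ii) The graphs $G-(X+v)$ and $G_X-v$ have the same cycles, which settles the case $v\notin V(G_X)$. Otherwise, let $p\ge1$ be the number of components of $G_X-v$ that contain a neighbor of $v$. Deleting $v$ from $G_X$ removes $d_X(v)$ edges and one vertex, and adds $p-1$ components. Hence $c(X)-c(X+v)=d_X(v)-p$. Since $G_X$ has no bridge, each of the $p$ components contains at least two neighbors of $v$. So $p=1$ when $d_X(v)\le3$.
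\end{proof}

Without steps~3 and~4 the algorithm is an exhaustive search. The point of the next lemma is that these two steps never cut off a solution.

\begin{lemma}\label{lem:correct}
The call \textup{\textbf{greedy-fvs}}$(\emptyset,\emptyset)$ returns a solution if there is one, and \textsc{no} otherwise.
\end{lemma}
\begin{proof}
The recursion ends because $X\cup F$ grows. Step~5 is reached only if $1\le c(X)\le(k-|X|)(d-1)$, hence only if $|X|<k$. So $|X|\le k$ in every call, and any set returned is a solution.

Now let $S$ be a solution; we may assume that $G$ is not a forest. Ignore steps~3 and~4 for the moment, and follow the sequence of calls that deletes the pivot if it is in $S$ and keeps it otherwise. Throughout, $X\subseteq S$ and $F\cap S=\emptyset$. Thus $G[F]$ has no cycle, and the sequence ends with $c(X)=0$. It suffices to show that all these calls pass steps~3 and~4.

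Let $v_1,\dots,v_t$ be the pivots, let $d_1\ge\dots\ge d_t\ge2$ be their degrees when chosen, and let $X_i$ be the set $X$ when $v_i$ is chosen. The value of $c$ falls to zero, and it changes only when a pivot is deleted. By Proposition~\ref{prop:facts}(ii),
\begin{equation}\label{eq:drop}
c(X_i)\le\sum_{j\ge i,\ v_j\in S}(d_j-1).
\end{equation}
This sum has at most $k-|X_i|$ terms, each at most $d_i-1$. So step~3 is passed.

The vertices $v_j$ with $j\ge i$ all belong to $G_{X_i}$, where $v_j$ has degree at least $d_j$. Proposition~\ref{prop:facts}(i) therefore gives $\sum_{j\ge i}(d_j-2)\le2c(X_i)$. Put $a_j=d_j$ if $v_j\in S$, and $a_j=2-d_j$ otherwise. Combining the last inequality with \eqref{eq:drop}, we get for every $i$
\begin{equation}\label{eq:tail}
A_i:=\sum_{j\ge i}a_j=2\sum_{j\ge i,\ v_j\in S}(d_j-1)-\sum_{j\ge i}(d_j-2)\ge0.
\end{equation}
Because the degrees $d_i$ do not increase, summation by parts yields
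\[
\sum_{v_j\in S}1-\sum_{v_j\notin S}\Big(1-\frac2{d_j}\Big)
=\sum_{j=1}^t\frac{a_j}{d_j}
=\frac{A_1}{d_1}+\sum_{i=2}^t\Big(\frac1{d_i}-\frac1{d_{i-1}}\Big)A_i\ge0.
\]
The first sum is at most $k$. Each term $1-2/d_j$ is nonnegative, and is at least $1/2$ when $d_j\ge4$. Hence at most $2k$ kept pivots have degree four or more. When $d_i\ge4$, the current set $F$ consists only of such pivots, so step~4 is passed as well.
\end{proof}

We now turn to the running time. Each call takes $O(n+m)$ time apart from its recursive calls, since components and bridges can be found in linear time~\cite{tarjan}.

Pivots of degree two cause no real branching. If a call reaches step~5 with $d=2$, then $c(X)\le k-|X|$, and deleting the pivot lowers both sides by one. The next call therefore either returns a solution or again reaches step~5 with $d=2$. So the whole algorithm ends, with a solution, within $k$ further calls.

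Accordingly, we say that a call \emph{branches} if it reaches step~5 with $d\ge3$. The \emph{search tree} has root $(\emptyset,\emptyset)$. A branching node $(X,F)$ has the two children $(X+v,F)$ and $(X,F+v)$, whether or not the second is visited, and all other nodes are leaves. If the tree has $L$ leaves, then the algorithm makes at most $2L+k$ calls. It remains to bound $L$.

\section{An improved running time}\label{sec:time}

The proof of Lemma~\ref{lem:correct} also shows that at most $3k$ kept pivots have degree three or more, which leads to Cao's base $16$. To do better, we count the leaves below a pivot of degree three instead of bounding their depth. The saving comes from a simple observation: the deletions leading to such a leaf could have been made in any order.

\begin{lemma}\label{lem:cubic}
If the node $(X,F)$ branches on a pivot of degree three, then its subtree has at most $5^{k-|X|}$ leaves.
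\end{lemma}
\begin{proof}
Let $\ell=k-|X|$ and $U=V(G_X)\setminus F$. Since step~3 was passed, $c(X)\le2\ell$. The vertices of $U$ have degree at most three in $G_X$. By Proposition~\ref{prop:facts}(ii), deleting one of them lowers $c$ by at most two, whichever others were deleted before. Call a set $Y\subseteq U$ \emph{tight} if
\[
c(X\cup Y)=c(X)-2|Y|.
\]
If the vertices of a tight set are deleted in any order, then each deletion must lower $c$ by exactly two. Hence every subset of a tight set is tight.

Every branching node of the subtree has a pivot in $U$ of degree exactly three, whose deletion lowers $c$ by exactly two. So each leaf has the form $(X\cup Y,F')$ with $Y$ tight. Different leaves have different sets $Y$, because the pivot at their last common ancestor is deleted for one and kept for the other. It is therefore enough to count tight sets.

Let $N_j$ be the number of tight sets of size $j$. Such a set $Y$ satisfies $0\le c(X\cup Y)\le2(\ell-j)$, so $N_j=0$ for $j>\ell$. If $y\notin Y$ and $Y+y$ is tight, then $y$ has degree three in $G_{X\cup Y}$. By Proposition~\ref{prop:facts}(i), there are at most $4(\ell-j)$ such vertices $y$. On the other hand, each tight set of size $j+1$ arises as $Y+y$ in $j+1$ ways. Thus
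\[
(j+1)\,N_{j+1}\le4(\ell-j)\,N_j\qquad(0\le j<\ell).
\]
As $N_0=1$, it follows that $N_j\le4^j\binom{\ell}{j}$, and these numbers sum to $5^\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm is correct by Lemma~\ref{lem:correct}. We show, by induction from the leaves upward, that the subtree of any node $(X,F)$ with $|F|\le2k+1$ has at most
\[
B(X,F)=5^{k-|X|}\,(5/4)^{2k+1-|F|}
\]
leaves. For a leaf this holds because $|X|\le k$, and for a node branching with $d=3$ it holds by Lemma~\ref{lem:cubic}. A node branching with $d\ge4$ has passed step~4, so $|F|\le2k$. The induction hypothesis then applies to both its children, and
\[
B(X+v,F)+B(X,F+v)=\Big(\frac15+\frac45\Big)B(X,F)=B(X,F).
\]
At the root we obtain $L\le\frac54\,(125/16)^k$. The algorithm makes at most $2L+k$ calls, each taking $O(n+m)$ time. Finally, $125/16<8$ and $m\le n^2$.
\end{proof}

We do not claim that the base $125/16$ is best possible for this implementation. Lemma~\ref{lem:cubic} counts all tight sets, although steps~0 and~3 may prevent many of them from occurring, and it makes no use of the vertices kept earlier.

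\end{document}
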